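\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\s}{\mathfrak s}
\newcommand{\p}{\mathfrak p}
\newcommand{\n}{\mathfrak n}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}

\title{A Tits alternative for subalgebras of symmetrizable Kac-Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

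\begin{abstract}
We prove a Tits alternative for arbitrary, not necessarily graded, subalgebras of a symmetrizable Kac-Moody algebra. Such a subalgebra either contains a non-abelian free Lie algebra, or it is built from a nilpotent ideal of bounded class, a layer of bounded dimension and a subalgebra of a direct sum of affine Kac-Moody algebras. A finitely generated subalgebra of the second kind is, up to bounded codimension, conjugate into an explicit regular subalgebra. It follows that finitely generated subalgebras have bounded, linear or exponential growth, that solvable subalgebras have bounded derived length, and that the Witt and Virasoro algebras embed into no symmetrizable Kac-Moody algebra.
\end{abstract}

\maketitle

\section{Introduction}

Dynkin's description of the semi-simple subalgebras of a finite-dimensional simple Lie algebra \cite{Dyn} has two steps. One first classifies the \emph{regular} subalgebras, those normalized by a Cartan subalgebra, in terms of roots. One then locates an arbitrary subalgebra relative to the regular ones. For a symmetrizable Kac-Moody algebra $\g$ the first step has received much attention. Subalgebras attached to $\pi$-systems were studied in \cite{Nai,FN,CRRRV,RRV}. Habib, Kus and Venkatesh \cite{HKV} proved that the subalgebras generated by the root spaces of a symmetric set of real roots are of Kac-Moody type and are parametrized by real closed subroot systems.

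Much less is known about the second step when $\g$ is of indefinite type. Kac and Peterson \cite{PK,KP} described the subalgebras which act locally finitely on $\g$, and Marquis \cite{Mar} described the solvable and the nilpotent subalgebras which are graded by the root lattice. We know of no structure theorem without one of these two hypotheses. A list of all subalgebras is not to be expected, since by a theorem of Kac the root spaces along a ray of negative norm span a free Lie algebra. It is then natural to ask, as Tits did for linear groups \cite{Tits}, whether free subalgebras are the only obstruction to a structure theory.

The aim of this paper is to show that they are. Call a Lie algebra \emph{small} if it contains no free Lie algebra of rank two. We prove in Theorem~\ref{main} that there is a constant $N$, depending only on $\g$, such that every small subalgebra $\s$ of $\g$ has ideals $\lie m\subseteq\lie k$ with the following properties:
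\begin{enumerate}
\item $\lie m$ is nilpotent of class at most $N$,
\item $\lie k/\lie m$ has dimension at most $N$,
\item $\s/\lie k$ embeds into a finite direct sum of affine Kac-Moody algebras, attached to subdiagrams of the Dynkin diagram of $\g$.
\end{enumerate}
No grading, finiteness or integrability assumption is made on $\s$. If $\s$ is finitely generated, then $\lie k$ is finite-dimensional, and Theorem~\ref{regular} carries out Dynkin's second step for $\s$. A subalgebra of codimension at most $N$ in $\s$ is conjugate into a regular subalgebra, namely the intersection of two parabolic subalgebras of opposite signs whose Levi factors have only affine components.

Several consequences are collected in Corollary~\ref{conseq}. All small subalgebras satisfy one polynomial identity. A finitely generated subalgebra is finite-dimensional, or has linear growth, or has exponential growth. Solvable subalgebras have bounded derived length, and small simple subalgebras are finite-dimensional. In particular no symmetrizable Kac-Moody algebra contains the Witt algebra or the Virasoro algebra.

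Taking leading terms turns $\s$ into a graded subalgebra, and Kac's theorem then shows quickly that a small subalgebra has polynomial growth. This says little about the bracket of $\s$, because the leading terms may all commute. The main point is to choose the degeneration well. We do so in the spirit of Kempf's instability theory \cite{Kem,KN}, which was first brought to Kac-Moody groups in \cite{KP}. Unless $\s$ lies locally in proper parabolic subalgebras, it degenerates to a graded subalgebra containing elements $x_i$ such that $\sum[x_i,x_i^*]$ lies in the imaginary cone and has full support. The crucial fact is Proposition~\ref{finite}: such a subalgebra is finite-dimensional as soon as it has polynomial growth. Its proof is a trace estimate, modelled on the Berger-Shaw inequality for hyponormal operators \cite{BS}, which is played against the Casimir identity. The bound on the class of $\lie m$ comes from a theorem of Caprace \cite{Cap}.

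\medskip
Section~\ref{sec2} fixes the notation and states the known results that we use. The degeneration is constructed in Section~\ref{sec3} and its dimension is bounded in Section~\ref{sec4}. The main theorems are proved in Section~\ref{sec5}. Section~\ref{sec6} contains the consequences and some open questions.

\section{Preliminaries and parabolic subalgebras}\label{sec2}

\subsection{}\label{conventions}
All Lie algebras are complex. Subalgebras and quotients of small Lie algebras are small, since free generators of a subalgebra of a quotient lift to free generators. A Lie algebra which satisfies a non-trivial polynomial identity is small. If an ideal and the corresponding quotient satisfy non-trivial identities, then so does the whole algebra, by substituting one identity into the other. We also use Fitting's theorem: a sum of $k$ nilpotent ideals of class at most $c$ is nilpotent of class at most $kc$.

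\subsection{}\label{km}
Let $A$ be a symmetrizable generalized Cartan matrix indexed by a set $I$ with $n$ elements, and let $\g=\g(A)=\n^-\oplus\h\oplus\n^+$ be its Kac-Moody algebra. Our reference is \cite{Kac}. We write $\Delta=\Delta^+\cup\Delta^-$ for the roots, $\alpha_i$ for the simple roots, $Q$ for the root lattice, $\hgt$ for the height and $W$ for the Weyl group. We identify $\h$ with $\h^*$ by a standard invariant form $(\cdot,\cdot)$, and choose $\rho\in\h$ with $2(\rho,\alpha_i)=(\alpha_i,\alpha_i)>0$.

Real roots have multiplicity one. An isotropic root is $W$-conjugate to a root supported on an affine subdiagram \cite[Proposition 5.7]{Kac}, so it has multiplicity at most $n$. If $(\alpha,\alpha)<0$, then $\bigoplus_{k\geq1}\g_{k\alpha}$ is a free Lie algebra, and any basis of $\g_\alpha$ is part of a free generating set (see \cite[Corollary 9.12]{Kac} and \cite[Section 3]{Mar}). Hence:
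\begin{equation}\label{free}
\text{if $\dim\g_\alpha>n$, then any two independent vectors of $\g_\alpha$ are free generators}
\end{equation}
of the subalgebra that they generate.

Let $x\mapsto x^*$ be the antilinear anti-involution which exchanges the Chevalley generators $e_i$ and $f_i$ and fixes the real form $\h_\R$. The Hermitian form $\langle x,y\rangle=(x,y^*)$ makes $\h$ and the root spaces mutually orthogonal, and it is positive definite on $\n^-\oplus\n^+$ \cite[Theorem 11.7]{Kac}. It is in general indefinite on $\h$. Invariance gives $\langle[z,x],y\rangle=\langle x,[z^*,y]\rangle$ and $\langle[z,y],y\rangle=(z,[y,y^*])$. Therefore
\begin{equation}\label{commutator}
\langle[u,y],[u,y]\rangle-\langle[u^*,y],[u^*,y]\rangle=-([u,u^*],[y,y^*])\qquad(u,y\in\g).
\end{equation}
We write $y_\beta$ for the component of $y$ in $\g_\beta$ and $y_+$ for its component in $\n^+$. For $y\in\n^+$ the component of $[y,y^*]$ in $\h$ is $\sum_\beta\|y_\beta\|^2\beta$.

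Let $u$ run through an orthonormal basis of $\n^+$ consisting of root vectors. The Casimir identity \cite[Lemma 11.6]{Kac} says that the operator $y\mapsto\sum_u[u,[u^*,y]_+]$ acts on $\g_\beta$, $\beta\in\Delta^+$, as the scalar $(2\rho-\beta,\beta)$. Pairing with $y$ computes the Hilbert-Schmidt norm of the map $u\mapsto[u^*,y]_+$. So for every orthonormal family $\mathcal U$ in $\n^+$ and every $y\in\n^+$ we have
\begin{equation}\label{casimir}
\sum_{u\in\mathcal U}\|[u^*,y]_+\|^2\leq\sum_\beta(2\rho-\beta,\beta)\|y_\beta\|^2.
\end{equation}

\subsection{}\label{parabolic}
We regard subsets $J\subseteq I$ as subdiagrams of the Dynkin diagram. Let $J^\infty$ be the union of the components of $J$ which are not of finite type, and let $J^\perp$ be the set of vertices which are neither in $J$ nor adjacent to $J$. We call $J$ \emph{purely affine} if all its components are affine; the empty set is allowed. Denote by $A_J$, $\Delta_J$ and $W_J$ the submatrix, the set of roots and the subgroup of $W$ belonging to $J$, and set
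$$\lie l_J=\h\oplus\bigoplus_{\alpha\in\Delta_J}\g_\alpha,\qquad\p_J^\pm=\lie l_J+\n^\pm,\qquad\lie b^\pm=\h\oplus\n^\pm.$$
There is a surjective homomorphism
$$\pi_J:\p^\pm_{J\cup J^\perp}\longrightarrow\g(A_J)$$
which maps $\h$ onto the Cartan subalgebra, is the identity on $\g_\alpha$ for $\alpha\in\Delta_J$, and kills all other root spaces. Let $\ell$ be the largest dimension of $\lie l_J$ for $J$ of finite type.

Let $G$ be the group of automorphisms of $\g$ generated by the torus $T=\operatorname{Hom}(Q,\C^\times)$ and the groups $\exp\ad\g_\alpha$ for real roots $\alpha$. \emph{Conjugate} will always mean conjugate under $G$. Taking $T$ and only the real roots in $\Delta^\pm$, in $\Delta_J$, or in $\Delta^\pm\cup\Delta_J$, we obtain subgroups $B^\pm$, $G_J$ and $P_J^\pm$ respectively. The group $P_J^\pm$ stabilizes every ideal of $\p_J^\pm$. For $w\in W$ we choose a representative $\dot w\in G$, lying in $G_J$ whenever $w\in W_J$. We have the Bruhat and Birkhoff decompositions \cite{PK}
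$$G=\bigcup_{w\in W}B^-\dot wB^-=\bigcup_{w\in W}B^+\dot wB^-.$$
The subalgebra $\n^+\cap\dot w\n^-$ is finite-dimensional and nilpotent. By the main theorem of \cite{Cap}, its nilpotency class is bounded by a constant which depends only on $A$.

If $S\subseteq I$ is of finite type, then $G_S$ is a connected reductive algebraic group with maximal torus $T$ and Lie algebra $\ad\lie l_S$, and $\g$ is a sum of finite-dimensional rational $G_S$-modules. The elements $\exp\ad z$ with $z\in\lie l_S$ and $z^*=-z$ generate a compact subgroup $G_S^c$, which commutes with $*$ and preserves both forms. Every $z\in\lie l_S$ with $z^*=z$ is $G_S^c$-conjugate to an element of $\h_\R$.

\subsection{}\label{cones}
\emph{From here until the end of Section~\ref{sec4} we assume that $A$ is indecomposable and of indefinite type.} Let $Q_\R$ be the real span of the simple roots, and consider the cones
$$C=\sum_{i\in I}\R_{\geq0}\alpha_i,\qquad K=\{\xi\in C:(\xi,\alpha_i)\leq0\text{ for all }i\in I\},\qquad Z=\bigcap_{w\in W}wC.$$
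We write $\xi\leq\xi'$ if $\xi'-\xi\in C$, and say that $\xi\in C$ has \emph{full support} if all its coordinates are positive. By \cite[Theorem 4.3]{Kac}, $K$ has non-empty interior in $Q_\R$. A linear form $\lambda$ on $Q_\R$ is called \emph{spherical} if it is non-negative on $C$ and $S(\lambda)=\{i:\lambda(\alpha_i)=0\}$ is of finite type. For $\theta\in K$ we put $S(\theta)=\{i:(\theta,\alpha_i)=0\}$.

\begin{lem}
\begin{enumerate}
\item If $\lambda$ is spherical, there is $c>0$ such that $\lambda(\beta)\geq c\hgt\beta$ for all $\beta\in\Delta^+\setminus\Delta_{S(\lambda)}$.
\item If $\theta\in K$ has full support, then the form $-(\theta,\cdot)$ is spherical.
\item We have $(\xi,\xi')\leq0$ for all $\xi,\xi'\in Z$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $S=S(\lambda)$ and $\phi=\sum_{w\in W_S}\hgt\circ\,w$. This form vanishes on $\alpha_i$ for $i\in S$, so $c\phi\leq\lambda$ on $C$ for some $c>0$. As $W_S$ preserves $\Delta^+\setminus\Delta_S$, we have $\hgt\leq\phi$ on this set.

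(2) Let $M$ be a component of $S(\theta)$. Then $M\neq I$, because $A$ is not affine. Let $\theta_M$ be the part of $\theta$ supported on $M$. For $i\in M$ we have $(\theta_M,\alpha_i)=-(\theta-\theta_M,\alpha_i)\geq0$, and the inequality is strict if $i$ is adjacent to a vertex outside $M$. So $M$ is of finite type by \cite[Theorem 4.3]{Kac}.

(3) We have $K\subseteq Z$ by \cite[Proposition 3.12]{Kac}. Thus the convex cone $Z$ has non-empty interior and its rational points are dense, so we may assume $\xi\in Z\cap Q$. An element $w\xi$ of minimal height in $W\xi\subseteq C$ lies in $K$. Since $w\xi'\in C$, we get $(\xi,\xi')=(w\xi,w\xi')\leq0$.
\end{proof}

\section{Small subalgebras and balanced degenerations}\label{sec3}

In this section we attach to a small subalgebra a graded subalgebra with a strong positivity property.

\subsection{}\label{leading}
A spherical form $\lambda$ defines a grading $\g=\bigoplus_{j\in\R}\g^j$, in which $\g_\alpha$ has degree $\lambda(\alpha)$. With $S=S(\lambda)$ we have $\g^0=\lie l_S$ and $\g^{\leq0}=\p_S^-$, and $G_S$ preserves each $\g^j$. By Lemma~\ref{cones}(1), the number of roots with $0<\lambda(\beta)\leq R$ is $O(R^n)$. In particular the positive degrees form a discrete set and each $\g^j$ is finite-dimensional. We say that a graded subalgebra $\lie a=\bigoplus_{j>0}\lie a^j$ of $\g^{>0}$ has \emph{polynomial growth} if $\sum_{j\leq R}\dim\lie a^j$ is bounded by a polynomial in $R$.

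For a subalgebra $\s\subseteq\g$ and $j>0$, let $\s_\lambda^j$ be the projection of $\s\cap\g^{\leq j}$ to $\g^j$. Then $\s_\lambda=\bigoplus_{j>0}\s_\lambda^j$ is a graded subalgebra of $\g^{>0}$, and
$$\dim\s_\lambda=\dim\s/(\s\cap\p_S^-).$$

\begin{lem}
If $\s$ is small, then $\s_\lambda$ has polynomial growth.
\end{lem}

\begin{proof}
Order $Q$ by the value of $\lambda$, breaking ties lexicographically. This total order $\prec$ is compatible with addition. For a root $\alpha$ with $\lambda(\alpha)>0$, let $E_\alpha$ be the projection to $\g_\alpha$ of $\s\cap\bigoplus_{\beta\preceq\alpha}\g_\beta$, where $\g_0=\h$. Then $\dim\s_\lambda^j=\sum_{\lambda(\alpha)=j}\dim E_\alpha$, so it suffices to show that $\dim E_\alpha\leq n$.

Otherwise there are $x,y\in\s\cap\bigoplus_{\beta\preceq\alpha}\g_\beta$ with $x_\alpha,y_\alpha$ linearly independent. Let $P$ be a non-zero Lie polynomial in two variables, and let $P_d$ be its homogeneous part of top degree $d$. Since $\alpha\succ0$, the component of $P(x,y)$ of weight $d\alpha$ is $P_d(x_\alpha,y_\alpha)$, which is non-zero by \eqref{free}. So $x$ and $y$ generate a free Lie algebra, a contradiction.
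\end{proof}

\subsection{}\label{degenerate}
The positivity property that we need is the following.

\begin{defn}
Let $\lambda$ be spherical. A graded subalgebra $\lie a\subseteq\g^{>0}$ is \emph{balanced} if there are $t>0$ and $x_1,\dots,x_k\in\lie a^t$ such that
$$\theta=\sum_{i=1}^k[x_i,x_i^*]$$
lies in $K$, has full support and satisfies $S(\lambda)\subseteq S(\theta)$.
\end{defn}

\begin{prop}
Let $\s$ be a small subalgebra of $\g$. Suppose that $\s$ has a finite-dimensional subspace $V$ which is not conjugate into $\p_J^-$ for any $J\subsetneq I$. Then there are $g\in G$, a spherical form $\lambda$, and a balanced subalgebra $\lie a\subseteq\g^{>0}$ of polynomial growth such that
$$\dim\lie a=\dim g\s/(g\s\cap\p^-_{S(\lambda)}).$$
\end{prop}

The proof occupies the next two subsections.

\subsection{}
We first choose $g$ and $\lambda$. For $g\in G$ let $\Sigma(g)$ be the finite set of positive roots $\beta$ such that $gV$ has a non-zero projection to $\g_\beta$. Put $\Pi(\sum\xi_i\alpha_i)=\prod\xi_i$, and define
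$$R(g)=\conv\Sigma(g)-C,\qquad\Phi(g)=\max\{\Pi(\xi):\xi\in K\cap R(g)\}.$$
The set $K\cap R(g)$ is compact. By the hypothesis on $V$, every $i\in I$ lies in the support of some root of $\Sigma(g)$. Hence $R(g)$ contains a neighbourhood of $0$ in $C$, and $\Phi(g)>0$.

We claim that $\Phi$ attains its minimum. If not, there is a sequence with $\Phi(g_1)>\Phi(g_2)>\cdots$. Let $\xi_k\in K\cap R(g_k)$ realize $\Phi(g_k)$. By Carath\'eodory's theorem there are $\beta_{k,0},\dots,\beta_{k,n}\in\Sigma(g_k)$ such that $\xi_k$ is at most some convex combination of them. By Dickson's lemma, applied in $\mathbb Z_{\geq0}^{n(n+1)}$, there are $k<k'$ with $\beta_{k,i}\leq\beta_{k',i}$ for all $i$. Then $\xi_k\in R(g_{k'})$ and $\Phi(g_{k'})\geq\Phi(g_k)$, a contradiction.

After conjugating $\s$ and $V$ we may assume that the minimum is attained at $g=1$. Let $\theta\in K\cap R(1)$ realize $\Phi(1)$. It has full support. As $\log\Pi$ is concave, the set
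$$Y=\{\xi\in K:\Pi(\xi)\geq\Pi(\theta)\}$$
is convex. It does not meet the interior of $R(1)$, since otherwise some $(1+\eps)\xi$ with $\xi\in Y$ would lie in $K\cap R(1)$. So there is a non-zero linear form $\lambda$ such that, with $t=\lambda(\theta)$, we have $\lambda\leq t$ on $R(1)$ and $\lambda\geq t$ on $Y$. The first inequality forces $\lambda\geq0$ on $C$, and hence $t>0$. Moreover,
\begin{equation}\label{unique}
\theta\text{ is the unique point at which $\Pi$ is maximal on }K\cap\{\lambda\leq t\}.
\end{equation}
Indeed, if a point $\xi$ of this set had $\Pi(\xi)>\Pi(\theta)$, then $(1-\eps)\xi$ would be a point of $Y$ with $\lambda<t$. Uniqueness follows from the strict concavity of $\log\Pi$.

Put $S=S(\lambda)$. If $i\in S$ and $(\theta,\alpha_i)<0$, then $\theta+\eps\alpha_i\in K$ for small $\eps>0$, which contradicts \eqref{unique}. Hence $S\subseteq S(\theta)$. By Lemma~\ref{cones}(2) the form $\lambda$ is spherical, and $V\subseteq\g^{\leq t}$ for the corresponding grading.

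\subsection{}
Let $x_1,\dots,x_k\in\s_\lambda^t$ be the components of degree $t$ of a basis of $V$. We view $X=(x_1,\dots,x_k)$ as a vector in the $G_S$-module $E=(\g^t)^{\oplus k}$. For $l\in G_S$ let $\Gamma(l)$ be the convex hull of the weights occurring in $lX$. We claim that
\begin{equation}\label{semistable}
\theta\in\Gamma(l)\qquad\text{for all }l\in G_S.
\end{equation}
Since $lV\subseteq\g^{\leq t}$, we have $\lambda\leq t$ on $R(l)$. As $\Phi(l)\geq\Phi(1)$, it follows from \eqref{unique} that $\theta\in R(l)$. Comparing values of $\lambda$, we find that $\theta\in\Gamma(l)-\sum_{i\in S}\R_{\geq0}\alpha_i$. Hence $\max_{\Gamma(l)}\phi\geq\phi(\theta)$ for every $l\in G_S$ and every linear form $\phi$ which is non-negative on the $\alpha_i$, $i\in S$. Every linear form is $W_S$-conjugate to such a form. Since $W_S$ fixes $\theta$ and $\Gamma(\dot wl)=w\Gamma(l)$ for $w\in W_S$, the inequality holds for all $\phi$. This proves \eqref{semistable}.

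There are only finitely many polytopes $\Gamma(l)$. Their intersection with $\{\xi\in K:S\subseteq S(\xi)\}$ is therefore a rational polytope, and it contains $\theta$. Replacing $\theta$ by a nearby rational point of this polytope, we may assume that $q\theta\in Q$ for some positive integer $q$. The new $\theta$ still lies in $K$, has full support, and satisfies $S\subseteq S(\theta)$ and \eqref{semistable}. In particular $q\theta$ is a character of $G_S$. Consider
$$v=X^{\otimes q}\otimes1\in E^{\otimes q}\otimes\C_{-q\theta}.$$
By \eqref{semistable}, the convex hull of the weights of $lv$ contains $0$ for all $l\in G_S$. So no one-parameter subgroup of $G_S$ drives $v$ to $0$. By the Hilbert-Mumford criterion \cite[Theorem 2.1]{MFK}, $0$ is not in the closure of $G_Sv$.

Following Kempf and Ness \cite{KN}, we take a vector $v'=\lim l_mv$ of minimal norm in this closure. Passing to a subsequence, we may assume that $l_mX/\|l_mX\|$ converges to a unit vector $X'=(x_1',\dots,x_k')$. Then $v'$ is a non-zero multiple of $X'^{\otimes q}\otimes1$. So for every $z\in\g^0$ with $z^*=z$, the function
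$$s\longmapsto e^{-2s(\theta,z)}\,\|\exp(s\ad z)X'\|^2$$
on $\R$ is minimal at $s=0$. Differentiating gives $(z,\sum_i[x_i',x_i'^*])=(z,\theta)$. These elements $z$ span $\g^0$, on which the invariant form is non-degenerate. Hence $\sum_i[x_i',x_i'^*]=\theta$.

Finally, by a diagonal argument we may assume that for every $j>0$ the subspaces $l_m\s_\lambda^j$ converge in the Grassmannian of $\g^j$ to a subspace $\lie a^j$. Then $\lie a=\bigoplus_j\lie a^j$ is a graded subalgebra with $\dim\lie a^j=\dim\s_\lambda^j$, and $x_1',\dots,x_k'\in\lie a^t$. So $\lie a$ is balanced, and it has polynomial growth by Lemma~\ref{leading}. This proves Proposition~\ref{degenerate}. \qed

\section{Balanced subalgebras of polynomial growth are finite-dimensional}\label{sec4}

In this section $\lambda$ is a spherical form, $S=S(\lambda)$, and $\lie a\subseteq\g^{>0}$ is a balanced subalgebra, with $t$, $x_1,\dots,x_k$ and $\theta$ as in Definition~\ref{degenerate}.

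\subsection{}\label{traces}
For each $j>0$ choose an orthonormal basis $\mathcal B_j$ of $\lie a^j$, and let $\mathcal B_j$ be empty for $j\leq0$. Put
$$d_j=\dim\lie a^j,\qquad m_j=\sum_{y\in\mathcal B_j}[y,y^*]\in\g^0,\qquad c_j=\sum_{y\in\mathcal B_j}\sum_\beta(2\rho-\beta,\beta)\|y_\beta\|^2.$$
For a homogeneous element $u\in\lie a$ put
$$a_j(u)=\sum_{y\in\mathcal B_j}\|[u,y]\|^2,\qquad b_j(u)=\sum_{y\in\mathcal B_j}\langle[u^*,y],[u^*,y]\rangle.$$

\begin{lem}
\begin{enumerate}
\item For $u\in\lie a^r$ we have $a_j(u)=b_j(u)-([u,u^*],m_j)$. If $j\neq r$, then $b_j(u)\geq a_{j-r}(u)$.
\item For every orthonormal family $\mathcal U$ of homogeneous elements of $\lie a$ we have $\sum_{u\in\mathcal U}a_{j-\deg u}(u)\leq c_j$.
\item We have $c_j=O(j^2d_j)$ and $m_j=O(jd_j)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The equality is \eqref{commutator}. If $j\neq r$, then $[u^*,y]$ lies in the positive definite space $\g^{j-r}$ for $y\in\mathcal B_j$. Bessel's inequality and the inclusion $[u,\lie a^{j-r}]\subseteq\lie a^j$ give
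$$b_j(u)\geq\sum_{y\in\mathcal B_j}\sum_{y'\in\mathcal B_{j-r}}|\langle[u^*,y],y'\rangle|^2=\sum_{y'\in\mathcal B_{j-r}}\sum_{y\in\mathcal B_j}|\langle y,[u,y']\rangle|^2=a_{j-r}(u).$$

(2) Only those $u$ with $\deg u<j$ contribute. For them $[u^*,\lie a^j]\subseteq\n^+$, so the claim follows from (1) and \eqref{casimir}.

(3) By Lemma~\ref{cones}(1), the roots of degree $j$ have height $O(j)$. This gives the bound on $c_j$. Let $y\in\g^j$ be a unit vector. After moving $y$ by an element of the compact group $G_S^c$ we have $[y,y^*]\in\h_\R$, and then $[y,y^*]=\sum_\beta\|y_\beta\|^2\beta=O(j)$. This gives the bound on $m_j$.
\end{proof}

\subsection{}\label{finite}
The next result is the heart of the paper.

\begin{prop}
If $\lie a$ has polynomial growth, then it is finite-dimensional.
\end{prop}

\begin{proof}
Suppose that $\lie a$ is infinite-dimensional. We attach to $\lie a$ an average direction $m$, and show first that $(\theta,m)<0$ and then that $(\theta,m)\geq0$.

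\smallskip
\emph{Step 1: the average direction.} For $\eps>0$ put
$$D_\eps=\sum_je^{-\eps j}jd_j,\qquad\widehat m_\eps=\sum_je^{-\eps j}m_j.$$
As $\eps\to0$ we have $D_\eps\to\infty$, and $D_\eps=O(\eps^{-p})$ for some $p$. So there is a sequence of values $\eps\to0$ along which $D_{\eps/2}\leq2^{p+1}D_\eps$. All limits below are taken along this sequence or a subsequence of it. Since $se^{-s/2}$ and $s^2e^{-s/2}$ are bounded for $s\geq0$, we get
\begin{equation}\label{moments}
\sum_je^{-\eps j}(\eps j)^i\,jd_j=O(D_\eps)\qquad(i=1,2).
\end{equation}
By Lemma~\ref{traces}(3) we may assume that $\widehat m_\eps/D_\eps$ converges to some $m\in\g^0$, and clearly $m^*=m$. Conjugating $\lie a$ by an element of $G_S^c$ changes neither the $d_j$ nor $\theta$, because $\theta$ is central in $\g^0$. So we may assume that $m\in\h_\R$.

Consider the probability measures
$$\sigma_\eps=\frac1{D_\eps}\sum_je^{-\eps j}j\sum_{y\in\mathcal B_j}\sum_\beta\|y_\beta\|^2\,\delta_{\beta/j},$$
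where $\delta_\xi$ is the point mass at $\xi$. By Lemma~\ref{cones}(1) they are supported in a fixed compact subset of $C\cap\{\lambda=1\}$. We may therefore assume that they converge weakly to a probability measure $\sigma$. The barycentre of $\sigma_\eps$ is the component of $\widehat m_\eps/D_\eps$ in $\h$, so $m$ is the barycentre of $\sigma$.

Since $D_\eps\to\infty$, the contribution to $\sigma_\eps$ of any finite set of roots tends to zero. Discarding the finitely many positive roots which a given $w\in W$ makes negative, we see that $w(\supp\sigma)\subseteq C$. Hence $\supp\sigma\subseteq Z$. Discarding the finite set $\Delta_{S(\theta)}$ and using Lemma~\ref{cones}(1),(2), we find $c>0$ such that $-(\theta,\xi)\geq c\hgt\xi>0$ on $\supp\sigma$. Therefore
\begin{equation}\label{negative}
(\theta,m)<0.
\end{equation}

\smallskip
\emph{Step 2: the trace inequality.} Put $\widehat c_\eps=\sum_je^{-\eps j}c_j$ and $\gamma=\limsup\eps\widehat c_\eps/D_\eps$. By Lemma~\ref{traces}(3) and \eqref{moments}, $\gamma$ is finite. We claim that for every finite orthonormal family $\mathcal U$ of homogeneous elements of $\lie a$,
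\begin{equation}\label{trace}
\sum_{u\in\mathcal U}\frac{-([u,u^*],m)}{\deg u}\leq\gamma.
\end{equation}
For $u\in\mathcal U$ of degree $r$ let $\widehat a_\eps(u)=\sum_je^{-\eps j}a_{j-r}(u)$. Lemma~\ref{traces}(2) shows that these series converge and that $\sum_{u\in\mathcal U}\widehat a_\eps(u)\leq\widehat c_\eps$. By Lemma~\ref{traces}(1) we have
$$a_j(u)-a_{j-r}(u)\geq-([u,u^*],m_j)$$
for $j\neq r$, and for $j=r$ the same holds up to the error $|b_r(u)|$. Multiplying by $e^{-\eps j}$ and summing over $j$ gives
$$(e^{\eps r}-1)\,\widehat a_\eps(u)\geq-([u,u^*],\widehat m_\eps)-|b_r(u)|.$$
Hence $\liminf\eps\widehat a_\eps(u)/D_\eps\geq-([u,u^*],m)/r$. Summing over $u$ proves \eqref{trace}.

\smallskip
\emph{Step 3: the support of $\sigma$ is isotropic.} For $r>0$ put $\eta_r=\max\{0,-(m_r,m)/r\}$. Applying \eqref{trace} to finite unions of the bases $\mathcal B_r$ gives $\sum_r\eta_r\leq\gamma$. So $\eta_r\to0$ as $r\to\infty$. Since $\eta_r=0$ whenever $d_r=0$, we have $\eta_r=o(d_r)$. As $D_\eps\to\infty$, it follows that
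$$-(\widehat m_\eps,m)\leq\sum_re^{-\eps r}r\eta_r=o(D_\eps).$$
Therefore
$$0\leq(m,m)=\iint(\xi,\xi')\,d\sigma(\xi)\,d\sigma(\xi').$$
By Lemma~\ref{cones}(3) the integrand is non-positive on $\supp\sigma\times\supp\sigma$. Being continuous, it vanishes there. In particular $(\xi,\xi)=0$ for all $\xi\in\supp\sigma$.

\smallskip
\emph{Step 4: the contradiction.} By the definition of $c_j$,
$$\frac{\eps\widehat c_\eps}{D_\eps}=\eps\int(2\rho,\xi)\,d\sigma_\eps-\frac1{D_\eps}\sum_je^{-\eps j}j\sum_{y\in\mathcal B_j}\sum_\beta\|y_\beta\|^2\,(\eps j)\Big(\frac\beta j,\frac\beta j\Big).$$
The first term is $O(\eps)$. By the Cauchy-Schwarz inequality, the square of the second term is at most
$$\Big(\frac1{D_\eps}\sum_je^{-\eps j}(\eps j)^2jd_j\Big)\int(\xi,\xi)^2\,d\sigma_\eps.$$
This tends to zero by \eqref{moments} and Step 3. So $\gamma=0$. Applying \eqref{trace} to a single vector, we obtain $([u,u^*],m)\geq0$ for every homogeneous $u\in\lie a$. Taking $u=x_1,\dots,x_k$ and adding gives $(\theta,m)\geq0$, which contradicts \eqref{negative}.
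\end{proof}

\subsection{}\label{bound}
The same inequalities give a uniform bound on the dimension.

\begin{lem}
If $\lie a$ is finite-dimensional, then $\dim\lie a\leq(n+1)\ell$.
\end{lem}

\begin{proof}
The elements $[x_i,x_i^*]$ lie in the real vector space $\{z\in\g^0:z^*=z\}$, of dimension at most $\ell$. By Carath\'eodory's theorem for cones we may rescale the $x_i$ and discard some of them so that $k\leq\ell$, without changing $\theta$. For $y\in\n^+$ we have
\begin{equation}\label{positive}
-(\theta,[y,y^*])=-\sum_\beta(\theta,\beta)\|y_\beta\|^2\geq0,\qquad\text{with equality only if }y\in\lie l_{S(\theta)}.
\end{equation}
Put $a_j=\sum_ia_j(x_i)\geq0$. Lemma~\ref{traces}(1) gives
$$a_j\geq a_{j-t}-(\theta,m_j)\geq a_{j-t}\qquad(j\neq t).$$
So $a_j\leq a_{j+t}\leq a_{j+2t}\leq\cdots$ for $j>0$. These numbers are eventually zero, hence all $a_j$ vanish. It follows that the $x_i$ are central in $\lie a$, and that $(\theta,m_j)=0$ for $j\neq t$. By \eqref{positive}, $\lie a^j\subseteq\lie l_{S(\theta)}$ for $j\neq t$.

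Let $E$ be the space of all $y\in\lie a^t$ such that every $[x_i^*,y]$ has component zero in $\h$. These components lie in the span of the simple roots, so $E$ has codimension at most $n\ell$ in $\lie a^t$. For $y\in E$, equation \eqref{commutator} gives
$$0=\sum_i\|[x_i,y]\|^2=\sum_i\langle[x_i^*,y],[x_i^*,y]\rangle-(\theta,[y,y^*]).$$
The sum on the right is non-negative by the choice of $E$, so $y\in\lie l_{S(\theta)}$ by \eqref{positive}. Thus $\lie a\cap\lie l_{S(\theta)}$ has codimension at most $n\ell$ in $\lie a$. Since $S(\theta)$ is of finite type, the lemma follows.
\end{proof}

We have $\dim\p_S^-/\lie b^-\leq\ell$. So Propositions~\ref{degenerate} and \ref{finite} and the lemma prove the following.

\begin{thm}\label{key}
Let $A$ be indecomposable of indefinite type, and let $\s$ be a small subalgebra of $\g$. Suppose that some finite-dimensional subspace of $\s$ is not conjugate into $\p_J^-$ for any $J\subsetneq I$. Then there is $g\in G$ such that $\s\cap g\lie b^-$ has codimension at most $(n+2)\ell$ in $\s$. \qed
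\end{thm}

\section{The Tits alternative}\label{sec5}

\subsection{}
From now on $A$ is again an arbitrary symmetrizable generalized Cartan matrix. Our main results are the following two theorems, which are proved in the rest of this section.

\begin{thm}\label{main}
There is a constant $N$, depending only on $A$, such that every subalgebra $\s$ of $\g$ satisfies exactly one of the following conditions.
\begin{enumerate}
\item $\s$ contains a free Lie algebra of rank two.
\item $\s$ has ideals $\lie m\subseteq\lie k$ such that $\lie m$ is nilpotent of class at most $N$, $\dim\lie k/\lie m\leq N$, and $\s/\lie k$ embeds into $\g(A_F)\oplus\g(A_{F'})$ for some purely affine $F,F'\subseteq I$.
\end{enumerate}
In the second case $\lie k$ can be chosen so that its intersection with every finitely generated subalgebra of $\s$ is finite-dimensional.
\end{thm}

\begin{thm}\label{regular}
A finitely generated subalgebra of $\g$ is small if and only if it has a subalgebra of finite codimension which is conjugate into a regular subalgebra of the form
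$$\p_F^+\cap\dot w\p_{F'}^-,\qquad w\in W,\quad F,F'\subseteq I\text{ purely affine}.$$
The codimension can be bounded by a constant depending only on $A$.
\end{thm}

\subsection{}\label{oneside}
We first treat parabolic subalgebras of one sign. The first half of the proof is a familiar argument on parabolic subgroups of Coxeter groups; compare \cite{Deo,CM}.

\begin{prop}
There is a constant $N_1$, depending only on $A$, with the following property. Every small subalgebra of $\g$ has a conjugate $\s$ such that, for some purely affine $F\subseteq I$:
\begin{enumerate}
\item $\s\subseteq\p^-_{F\cup F^\perp}$,
\item for every finitely generated subalgebra $\lie f\subseteq\s$ there is $g\in P^-_{F\cup F^\perp}$ such that $\lie f\cap g\p_F^-$ has codimension at most $N_1$ in $\lie f$.
\end{enumerate}
\end{prop}

\begin{proof}
For a finite-dimensional subspace $V\subseteq\g$, let $\nu(V)$ be the least value of $|J^\infty|$ over all $J\subseteq I$ such that $V$ is conjugate into $\p_J^-$. This number is at most $n$ and is monotone in $V$. Let $\s$ be small, and choose $V_0\subseteq\s$ with $\nu(V_0)$ maximal. After conjugating $\s$ we have $V_0\subseteq\p_{J_0}^-$ with $|J_0^\infty|=\nu(V_0)$. Put $J=J_0^\infty$, and let $F$ be the union of the affine components of $J$. Then
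$$J_0\subseteq J\cup J^\perp\subseteq F\cup F^\perp.$$

Let $V$ be finite-dimensional with $V_0\subseteq V\subseteq\s$. Then $\nu(V)=|J|$, so $V\subseteq g\p_{J_1}^-$ for some $g\in G$ and some $J_1$ with $|J_1^\infty|=|J|$. By the Bruhat decomposition we may take $g=p\dot w$, where $p\in P_{J_0}^-$ and $w$ has minimal length in $W_{J_0}wW_{J_1}$. Thus $w^{-1}\alpha_j\in\Delta^+$ for $j\in J_0$, and $w\alpha_i\in\Delta^+$ for $i\in J_1$. We claim that
\begin{equation}\label{parallel}
J_1^\infty=J\qquad\text{and}\qquad w\in W_{J\cup J^\perp}.
\end{equation}

Let $J_2=\{j\in J_0:w^{-1}\alpha_j\in\Delta_{J_1}\}$. For $j\in J_2$, the root $\alpha_j$ is a non-negative integral combination of the positive roots $w\alpha_i$, $i\in J_1$. So $w^{-1}\alpha_j$ is a simple root. Now let $\alpha$ be a positive root with $\g_\alpha\subseteq\p_{J_0}^-\cap\dot w\p_{J_1}^-$. Then $\alpha\in\Delta_{J_0}$, so $w^{-1}\alpha$ is positive and hence lies in $\Delta_{J_1}$. This forces $\alpha\in\Delta_{J_2}$. Therefore
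$$p^{-1}V_0\subseteq\p_{J_0}^-\cap\dot w\p_{J_1}^-\subseteq\p_{J_2}^-,$$
and $|J_2^\infty|\geq|J|$. Since $J_2^\infty\subseteq J$, we get $J\subseteq J_2$. So $w^{-1}$ maps the simple roots indexed by $J$ isometrically onto those indexed by a subset of $J_1$. This subset lies in $J_1^\infty$, and equals $J_1^\infty$ by cardinality.

By \cite[Theorem 4.3]{Kac} there is a combination $\kappa=\sum_{j\in J}\kappa_j\alpha_j$ with all $\kappa_j>0$ such that $(\kappa,\alpha_i)\leq0$ for $i\in J$, and hence for all $i\in I$. The element $w^{-1}\kappa$ has the same properties with $J_1^\infty$ in place of $J$. So $-\kappa$ and $-w^{-1}\kappa$ both lie in the fundamental chamber. By \cite[Proposition 3.12]{Kac} they are equal, and $w$ is a product of simple reflections fixing $\kappa$. As $(\kappa,\alpha_i)<0$ for $i\notin J\cup J^\perp$, this proves \eqref{parallel}.

By \eqref{parallel} we have $J_1\subseteq J\cup J^\perp$ and $g\in P^-_{F\cup F^\perp}$. Hence $V\subseteq\p^-_{F\cup F^\perp}$. Since $V$ was arbitrary, (1) follows.

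For (2), choose $V$ so that it also contains a generating set of $\lie f$. Let $\lie f'\subseteq\p_{J_1}^-$ be the subalgebra generated by $g^{-1}V$; it is small and contains $g^{-1}\lie f$. Let $M$ be a component of $J_1$ of indefinite type. Every element of the group attached to $A_M$ lifts through $\pi_M$ to an element of $G_{J_1}$ which acts trivially on $\g(A_{M'})$ for the other components $M'$ of $J_1$. So if $\pi_M(g^{-1}V)$ were conjugate into a proper negative parabolic subalgebra of $\g(A_M)$, we would have $\nu(V)<|J|$. Hence Theorem~\ref{key} applies to $\pi_M(\lie f')$.

Multiplying $g$ on the right by suitable lifts, one for each such $M$, we may thus assume that the image of $\lie f'$ in $\g(A_M)/\lie b_M^-$ has dimension bounded in terms of $A_M$. Here $\lie b_M^-$ is the negative Borel subalgebra of $\g(A_M)$. Such a bound holds trivially for the components of finite type. Finally, $\p_{J_1}^-/\p_F^-$ is the direct sum of the spaces $\g(A_M)/\lie b_M^-$ over the non-affine components $M$ of $J_1$. So $\lie f'\cap\p_F^-$ has bounded codimension in $\lie f'$, which proves (2).
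\end{proof}

Applying the Chevalley involution gives the same statement for positive parabolic subalgebras.

\subsection{}\label{ideal}
We need an elementary lemma, of the type proved in much greater generality in \cite{KM}.

\begin{lem}
Let $\lie f$ be a finite-dimensional Lie algebra with a nilpotent subalgebra $\lie e$ of class at most $c$ and codimension at most $d$. Then $\lie f$ has a nilpotent ideal which is stable under all derivations, and whose class and codimension are bounded in terms of $c$ and $d$.
\end{lem}

\begin{proof}
In a finite-dimensional Lie algebra, a subspace stable under all automorphisms is stable under all derivations. Let $\lie r$ be the radical of $\lie f$ and $\lie u$ its largest nilpotent ideal. The image of $\lie e$ in $\lie f/\lie r$ lies in a Borel subalgebra, so $\dim\lie f/\lie r\leq3d$. Let $\lie e_0$ be the set of elements of $\lie e\cap\lie r$ which act trivially on $\lie f/\lie e$. It is a subalgebra of codimension at most $d^2+4d$ in $\lie f$. Its elements lie in $\lie r$ and act nilpotently on $\lie f$, so $\lie e_0\subseteq\lie u$.

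As $\lie u$ is nilpotent, there is a chain $\lie e_0\subset\lie e_1\subset\dots\subset\lie e_k=\lie u$ in which each term is an ideal of codimension one in the next. We construct ideals $\lie i_j$ of $\lie e_j$, stable under all automorphisms of $\lie e_j$, of codimension at most $j$ and class at most $(j+1)!\,c$. Put $\lie i_0=\lie e_0$. For $j\geq1$, the subspace $\lie i_{j-1}$ is stable under the derivations of $\lie e_{j-1}$, so it is an ideal of $\lie e_j$, of codimension at most $j$. Let $\lie i_j$ be the sum of its images under the automorphisms of $\lie e_j$. At most $j+1$ of these images are needed to span the sum, and Fitting's theorem bounds the class. The ideal $\lie i_k$ is stable under all automorphisms of $\lie f$ and has the required properties.
\end{proof}

\subsection{}\label{proofs}
We now prove Theorems~\ref{main} and \ref{regular}. Let $\s$ be small. Proposition~\ref{oneside}, applied with both signs, gives purely affine sets $F,F'$ and elements $g_+,g_-\in G$ with $g_+\s\subseteq\p^+_{F\cup F^\perp}$ and $g_-\s\subseteq\p^-_{F'\cup F'^\perp}$. Let $\lie k$ be the kernel of the homomorphism
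$$(\pi_F\circ g_+,\ \pi_{F'}\circ g_-):\s\longrightarrow\g(A_F)\oplus\g(A_{F'}).$$

Let $\lie f\subseteq\s$ be finitely generated. By part (2) of the proposition there are $h_+\in g_+^{-1}P^+_{F\cup F^\perp}$ and $h_-\in g_-^{-1}P^-_{F'\cup F'^\perp}$ such that
$$\lie f_0=\lie f\cap h_+\p_F^+\cap h_-\p_{F'}^-$$
has codimension at most $2N_1$ in $\lie f$. By the Birkhoff decomposition there are $g\in G$ and $w\in W$ with $gh_+\in B^+$ and $gh_-\in\dot wB^-$. Then $g\lie f_0\subseteq\p_F^+\cap\dot w\p_{F'}^-$. Taking $\lie f=\s$ proves the forward direction of Theorem~\ref{regular}, with the bound $2N_1$.

The ideal $\ker\pi_F$ of $\p^+_{F\cup F^\perp}$ is stable under $P^+_{F\cup F^\perp}$, and its intersection with $\p_F^+$ lies in $\lie b^+$. The same holds for $F'$ with the opposite sign. Hence
$$g(\lie k\cap\lie f_0)\subseteq\lie b^+\cap\dot w\lie b^-=\h\oplus(\n^+\cap\dot w\n^-).$$
So $\lie k\cap\lie f$ is finite-dimensional. By Caprace's theorem (Section~\ref{parabolic}) it has a nilpotent subalgebra of bounded class and of codimension at most $2N_1+\dim\h$.

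It remains to construct $\lie m$. By Lemma~\ref{ideal} there are constants $c'$ and $d'$, depending only on $A$, such that the following set is non-empty for every finitely generated $\lie f\subseteq\s$:
$$\mathcal X(\lie f)=\{\lie i\subseteq\lie k\cap\lie f:\ \lie i\text{ is an ideal of $\lie f$ of class}\leq c',\ \dim(\lie k\cap\lie f)/\lie i\leq d'\}.$$
If $\lie f\subseteq\lie f'$ and $\lie i\in\mathcal X(\lie f')$, then $\lie i\cap\lie f\in\mathcal X(\lie f)$. Put
$$\lie m(\lie f,\lie f')=\sum_{\lie i\in\mathcal X(\lie f')}(\lie i\cap\lie f).$$
This is an ideal of $\lie f$ of codimension at most $d'$ in $\lie k\cap\lie f$. At most $d'+1$ summands are needed, so its class is at most $(d'+1)c'$. It is finite-dimensional and decreases as $\lie f'$ grows, so it equals a fixed ideal $\lie m(\lie f)$ for all large enough $\lie f'$. The ideals $\lie m(\lie f)$ increase with $\lie f$. Their union $\lie m$ is therefore an ideal of $\s$ of class at most $(d'+1)c'$, with $\dim\lie k/\lie m\leq d'$. Thus $\s$ satisfies condition (2) of Theorem~\ref{main}.

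We turn to the converse statements. The derived algebra of an affine Kac-Moody algebra, modulo its centre, embeds into $\mathring\g\otimes\C[t^{\pm1}]$ for a finite-dimensional simple Lie algebra $\mathring\g$ \cite[Chapters 7 and 8]{Kac}. So affine algebras satisfy non-trivial identities. By Section~\ref{conventions}, all Lie algebras as in condition (2) satisfy one non-trivial identity, which depends only on $A$. In particular they are small, and the two conditions of Theorem~\ref{main} exclude each other.

Similarly $\p_F^+\cap\dot w\p_{F'}^-$ is small, because it maps to $\lie l_F\oplus\dot w\lie l_{F'}$ with kernel contained in $\n^+\cap\dot w\n^-$. By the Shirshov-Witt theorem, a subalgebra of finite codimension in a free Lie algebra of rank two is free and non-abelian. So a Lie algebra with a small subalgebra of finite codimension is small. This completes the proof of both theorems. \qed

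\subsection{}
The following example shows that the layers $\lie m$ and $\lie k/\lie m$ are both needed.

\begin{example}
Let $A=\left(\begin{smallmatrix}2&-3\\-3&2\end{smallmatrix}\right)$. There is no affine subdiagram, so $\lie k=\s$ for every small subalgebra $\s$. Let $\varphi_k$ be the Fibonacci numbers. The real roots $\beta_k=\varphi_{2k}\alpha_1+\varphi_{2k+2}\alpha_2$, $k\geq0$, have imaginary pairwise differences \cite[Section 4]{HKV}. So their inner products are positive, and no sum of two of them is a root. Hence $\bigoplus_k\g_{\beta_k}$ is an infinite-dimensional abelian subalgebra, and $\lie m$ must be infinite-dimensional for it. On the other hand, for $0\neq x\in\g_{\alpha_1+\alpha_2}$ the elements $x$ and $x^*$ generate a copy of $\lie{sl}_2$, for which $\lie m=0$.
\end{example}

\section{Consequences and open questions}\label{sec6}

\subsection{}\label{conseq}
Let $\s$ be generated by a finite-dimensional subspace $V$. Its \emph{growth} is that of the function $k\mapsto\dim V^{[k]}$, where $V^{[k]}$ is the span of the brackets of at most $k$ elements of $V$.

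\begin{cor}
Let $\g$ be a symmetrizable Kac-Moody algebra.
\begin{enumerate}
\item There is a non-trivial polynomial identity such that a subalgebra of $\g$ is small if and only if it satisfies this identity.
\item A finitely generated subalgebra of $\g$ is finite-dimensional, or has linear growth, or contains a free Lie algebra of rank two and has exponential growth. The second case occurs if and only if the Dynkin diagram has an affine subdiagram.
\item Every locally solvable subalgebra of $\g$ is solvable, with derived length bounded in terms of $\g$.
\item Every simple subalgebra of $\g$ is finite-dimensional or contains a free Lie algebra of rank two.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) was shown in Section~\ref{proofs}.

(2) If $\s$ contains a free Lie algebra of rank two, its growth is exponential. Otherwise $\lie k$ is finite-dimensional by Theorem~\ref{main}. The image of $V^{[k]}$ in $\g(A_F)\oplus\g(A_{F'})$ involves only roots whose height is $O(k)$ in absolute value. In an affine algebra the space of a given height has bounded dimension, so $\dim V^{[k]}=O(k)$. If $\s$ is infinite-dimensional, then $\dim V^{[k]}$ is strictly increasing, so the growth is linear; moreover $F$ or $F'$ is non-empty. Conversely, an affine subdiagram gives a subalgebra of linear growth.

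(3) A locally solvable algebra is small. By Theorem~\ref{main} it suffices to bound the derived length of a locally solvable subalgebra of $\mathring\g\otimes\C[t^{\pm1}]$. Its images under the evaluation maps to $\mathring\g$ are solvable of derived length at most $\dim\mathring\g$, and these maps separate points.

(4) Let $\s$ be small, simple and infinite-dimensional. If $\lie k=\s$, then $\lie m\neq0$, so $\s=\lie m$ is nilpotent, which is absurd. So $\lie k=0$, and $\s$ embeds into an affine algebra. Being perfect and centreless, it then embeds into some $\mathring\g\otimes\C[t^{\pm1}]$. Some evaluation map is non-zero on $\s$, hence injective. This is a contradiction.
\end{proof}

The Lie algebra $\C[t]\frac{d}{dt}$ is simple, infinite-dimensional and of linear growth, and it is contained in both the Witt algebra and the Virasoro algebra. So none of these three algebras embeds into a symmetrizable Kac-Moody algebra. Neither does $\lie{sl}_\infty$, which is simple and locally finite, nor $\lie{sl}_2\otimes\C[s,t]$, which is finitely generated of quadratic growth.

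\subsection{}
We close with some questions that our arguments leave open.
\begin{itemize}
\item Our constants are not optimal. In Theorem~\ref{key}, is there always a subalgebra of codimension at most one in $\s$ which is conjugate into $\p_J^-$ with $J$ of finite type?
\item Is the alternative uniform? That is, is there a number $k$, depending only on $\g$, such that $V^{[k]}$ contains two free generators whenever $V$ generates a subalgebra which is not small?
\item The invariant form is used in \eqref{free} and throughout Section~\ref{sec4}. Does Theorem~\ref{main} hold without symmetrizability, and does it have an analogue for Borcherds algebras?
\end{itemize}

\end{document}
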